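# On stochastic Langevin and Fokker–Planck equations: the multi-dimensional case without flattening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the fundamental solution of the stochastic Langevin equation in any dimension, and more generally of SPDEs of Kolmogorov type of any step. We prove pathwise Gaussian estimates from above and below, bounds for two derivatives, and Gaussian bounds for all moments. The noise coefficient is only of class $C^{1+\alpha}$ in the anisotropic sense and need not flatten at infinity. The random constants may then grow slowly with the pole, and an example shows that they cannot be bounded in general. Under a weak flattening condition they are uniform. The proof uses no stochastic flow of diffeomorphisms.

## 1. Introduction

We consider the degenerate SPDE

$$d_{\mathbf Y}u_t=\mathcal L_tu_t\,dt+\mathcal G^k_tu_t\,dW^k_t,\qquad \mathbf Y=\partial_t+Bz\cdot\nabla_z,\tag{1.1}$$

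where

$$\mathcal L_t=\tfrac12a^{ij}_t(z)\partial_{v_iv_j}+b_t(z)\cdot\nabla_v+c_t(z),\qquad \mathcal G^k_t=\sigma^k_t(z)\cdot\nabla_v+h^k_t(z).$$

The $W^k$ are finitely or countably many independent Wiener processes on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. The coefficients are predictable. The space variable is

$$z=(v,x_1,\dots,x_r)\in\mathbb R^{n_0}\times\dots\times\mathbb R^{n_r}=\mathbb R^d,\qquad n:=n_0,$$

and $Bz=(0,B_1v,B_2x_1,\dots,B_rx_{r-1})$, where $B_i$ is a constant matrix of rank $n_i$. The rank condition is the weak Hörmander condition. Equation (1.1) is understood along the integral curves of $\mathbf Y$:

$$u_t(e^{(t-s)B}z)=u_s(z)+\int_s^t(\mathcal L_{s'}u_{s'})(e^{(s'-s)B}z)\,ds'+\int_s^t(\mathcal G^k_{s'}u_{s'})(e^{(s'-s)B}z)\,dW^k_{s'}.\tag{1.2}$$

For $r=1$ and $B_1=I$ we have $\mathbf Y=\partial_t+v\cdot\nabla_x$. This is the stochastic Langevin equation in $\mathbb R^{2n}$, which arises in the filtering of kinetic models. For $r=0$ the equation is uniformly parabolic.

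Pascucci and Pesce [11] constructed the fundamental solution of (1.1), with pathwise Gaussian bounds, for $d=2$ and $b=c=h=0$. They assume that $\sigma\in C^{3+\alpha}$ and that its first three derivatives decay at infinity. In [12] they allow a vector-valued $v$ and lower order terms, but $x$ remains scalar and the conditions on $\sigma$ are retained. Similar conditions appear in their uniformly parabolic result [10]. In all three papers the constants are random variables with no stated integrability. The Cauchy problem is well posed under much less regularity: see Du and Liu [5] for $r=0$ and Zhang and Zhang [15] for the Langevin equation. For deterministic equations, Gaussian bounds in any dimension are due to Polidoro [13] and Delarue and Menozzi [4], among others.

Our main result, Theorem 2.5, contains the main theorem of [11] and extends it in four directions:

- the dimension and the step $r$ are arbitrary;
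- for the Langevin equation, $\sigma$ need only be $C^{1+\alpha}$ in $v$ and $C^{(1+\alpha)/3}$ in $x$;
- flattening is needed only to make the constants uniform in the pole;
- if the bounds on the coefficients are deterministic, so are the Gaussian exponents, and we obtain moment estimates.

To our knowledge, the last three points are new even for $r=0$.

The method of [10, 11, 12] removes the noise by a stochastic flow, which is not available for such $\sigma$. Two difficulties arise.

i) The classical parametrix series contains anticipating stochastic integrals (see [10, Section 2.1]). We replace it by a telescoping sum over geometric time scales, in which every operator acts on a datum measurable at its starting time.

ii) Chaining along a deterministic curve fails, because the noise displaces the centres of the kernels. We chain twice: along the frozen noise inside short blocks, and along a deterministic curve from block to block.

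Several tools are borrowed. Section 4 adapts the arguments of Krylov [7] and of [15], with the frequency estimates of Hao, Wu and Zhang [6]. The iteration over scales is in the spirit of the renormalization method of Bricmont, Kupiainen and Lin [2]. The exponential weights are those of Davies [3]. Chaining goes back to Aronson [1] and, for Kolmogorov equations, to [13, 4].

Sections 1.1 and 1.2 discuss the frozen equation and the role of flattening. Section 2 states the main result. Section 3 converts moment bounds into pathwise bounds, and Section 4 treats the Cauchy problem. The fundamental solution is constructed and estimated in Section 5. The proofs are completed in Section 6.

### 1.1. The frozen equation and the scaling

Let $Jv=(v,0,\dots,0)$ and

$$D_t=\operatorname{diag}(t^{1/2}I_{n_0},t^{3/2}I_{n_1},\dots,t^{r+1/2}I_{n_r}),\qquad \det D_t=t^{Q/2}.$$

Then $D_te^{sB}=e^{tsB}D_t$ and $\det e^{tB}=1$. By the rank condition, $\mathcal Q=\int_0^1e^{sB}JJ^*e^{sB^*}ds$ is positive definite.

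Suppose that $b=c=h=0$, that $a,\sigma$ are bounded and independent of $z$, and that $A:=a-\sigma\sigma^*$ is uniformly positive definite. Set

$$M_{t,s}=\int_s^te^{(t-s')B}J\sigma_{s'}\,dW_{s'},\qquad \mathcal C_{t,s}=\int_s^te^{(t-s')B}JA_{s'}J^*e^{(t-s')B^*}ds'.$$

Then $\mathcal C_{t,s}$ is comparable to $D_{t-s}^2$. By the Itô–Wentzell formula, $\tilde u_t(z)=u_t(z-M_{t,s})$ solves $\mathbf Y\tilde u=\frac12A^{ij}\partial_{v_iv_j}\tilde u$. Hence

$$u_t(z)=\int k_{t,s}(z-e^{(t-s)B}w)\,u_s(w)\,dw,\tag{1.3}$$

where $k_{t,s}$ is the Gaussian density with mean $-M_{t,s}$ and covariance $\mathcal C_{t,s}$.

Two changes of variables preserve the form of the general equation (1.1).

- The *translation* $u_t(z)\mapsto u_{\tau+t}(e^{tB}\zeta+z)$ moves the pole $(\tau,\zeta)$ to the origin.
- The *dilation* $u_t(z)\mapsto\delta^{Q/2}u_{\delta t}(D_\delta z)$ replaces $W_t$ by $\delta^{-1/2}W_{\delta t}$, and the coefficients by $(a,\sqrt\delta\, b,\delta c,\sigma,\sqrt\delta\, h)$ evaluated at $(\delta t,D_\delta z)$.

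### 1.2. Flattening and uniformity in the pole

Without a condition at infinity, a Gaussian upper bound uniform in the pole can fail, whatever its centre.

**Example 1.1.** Let $n=1$, $a=2$, $b=c=h=0$ and $\sigma^k(z)=\chi(v-k)$ for $k\in\mathbb Z$. Here $\chi\in C_c^\infty(-\frac12,\frac12)$, $|\chi|\le1$ and $\chi(v)=-v$ near $0$. Then the fundamental solution satisfies

$$\sup_{z,\zeta}\Gamma(1,z;0,\zeta)=\infty\qquad\text{a.s.}$$

The proof is given in Section 6.

## 2. Assumptions and main results

Let $\langle z\rangle=\sqrt{1+|z|^2}$ and $|z|_B=|v|+\sum_i|x_i|^{1/(2i+1)}$. For $\alpha\in(0,1)$, let $C^\alpha$ be the space of bounded functions that are $\alpha$-Hölder continuous with respect to $|\cdot|_B$. Writing $x=(x_1,\dots,x_r)$, put

$$\|f\|_{C^{1+\alpha}}=\|f\|_\infty+\|\nabla_vf\|_{C^\alpha}+\sup_{v,\,x\ne x'}\frac{|f(v,x)-f(v,x')|}{|(0,x-x')|_B^{1+\alpha}}.$$

Norms in the index $k$ are taken in $\ell^2$. We use the notion of fundamental solution of [11].

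**Definition 2.1.** A fundamental solution of (1.1) is a random field $\Gamma(t,z;\tau,\zeta)$, $0\le\tau<t\le T$, $z,\zeta\in\mathbb R^d$, such that:

i) $\Gamma(\cdot,\cdot;\tau,\zeta)$ is adapted, continuous, twice continuously differentiable in $v$, and satisfies (1.2) a.s. for $\tau<s\le t\le T$ and $z\in\mathbb R^d$;

ii) for all $\tau,z_0$ and bounded continuous $\varphi$, almost surely $\int\Gamma(t,z;\tau,\zeta)\varphi(\zeta)\,d\zeta\to\varphi(z_0)$ as $(t,z)\to(\tau^+,z_0)$.

In the following assumptions $\Lambda\ge1$, and the inequalities hold for all $(t,\omega)$.

**Assumption 2.2 (Regularity).** For some $\alpha\in(0,1)$, the $C^\alpha$ norms of $a_t,b_t,c_t$ and the $C^{1+\alpha}$ norms of $\sigma_t,h_t$ are at most $\Lambda$.

**Assumption 2.3 (Coercivity).** The matrix $a$ is symmetric and $A:=a-\sigma\sigma^*\ge\Lambda^{-1}I$.

The next condition is optional.

**Assumption 2.4 (Flattening).** For some $\nu\in(0,1]$,

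$$|\sigma_t(z)-\sigma_t(z')|+|h_t(z)|\le\Lambda\langle z\rangle^{-\nu}\qquad\text{whenever }|z-z'|\le1.$$

Our bounds involve the Gaussian function and the explicit random centre

$$G_\lambda(t,z)=t^{-Q/2}e^{-\lambda|D_t^{-1}z|^2},\qquad \theta^{\tau,\zeta}_t=e^{(t-\tau)B}\zeta-\int_\tau^te^{(t-s)B}J\sigma_s(e^{(s-\tau)B}\zeta)\,dW_s.$$

We take the jointly continuous version of $\theta$ given by Lemma 3.2.

**Theorem 2.5.** *Let Assumptions 2.2 and 2.3 hold with a deterministic $\Lambda$. Then (1.1) has a fundamental solution $\Gamma$ with the following properties.*

*i) Almost surely, $\Gamma,\nabla_v\Gamma,\nabla_v^2\Gamma$ are jointly continuous in $(t,z,\tau,\zeta)$ and*

$$\Gamma(t,z;\tau,\zeta)=\int\Gamma(t,z;s,w)\,\Gamma(s,w;\tau,\zeta)\,dw,\qquad\tau<s<t.\tag{2.1}$$

*For $\varphi\in C_c^\infty$, the function $\int\Gamma(t,z;\tau,\zeta)\varphi(\zeta)\,d\zeta$ is the unique solution, in the class of Proposition 4.1, with $u_\tau=\varphi$. This property and continuity determine $\Gamma$.*

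*ii) For every $p<\infty$ there are constants $C,\lambda>0$ such that*

$$\|\nabla_v^j\Gamma(t,z;\tau,\zeta)\|_{L^p(\Omega)}\le C(t-\tau)^{-j/2}\,G_\lambda(t-\tau,z-e^{(t-\tau)B}\zeta),\qquad j=0,1,2.$$

*iii) For all $\varepsilon>0$ and $q<\infty$ there are deterministic constants $\lambda_1,\lambda_2>0$ and a random variable $\mu\in L^q(\Omega)$ such that, almost surely, for all $0\le\tau<t\le T$ and $z,\zeta\in\mathbb R^d$,*

$$e^{-\mu\langle\zeta\rangle^\varepsilon}G_{\lambda_2}(t-\tau,z-\theta_t^{\tau,\zeta})\le\Gamma(t,z;\tau,\zeta)\le\mu\langle\zeta\rangle^\varepsilon\, G_{\lambda_1}(t-\tau,z-\theta_t^{\tau,\zeta}),\tag{2.2}$$

$$|\nabla_v^j\Gamma(t,z;\tau,\zeta)|\le\frac{\mu\langle\zeta\rangle^\varepsilon}{(t-\tau)^{j/2}}\,G_{\lambda_1}(t-\tau,z-\theta_t^{\tau,\zeta}),\qquad j=1,2.\tag{2.3}$$

*iv) If Assumption 2.4 also holds, then iii) is true with $\varepsilon=0$.*

*If $\Lambda$ is only a finite random variable, there is still a jointly continuous fundamental solution satisfying (2.1). Statements iii) and iv) then hold with positive finite random variables $\lambda_1,\lambda_2,\mu$.*

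Remark 6.1 derives the main theorem of [11] from this result. By Example 1.1 the weight $\langle\zeta\rangle^\varepsilon$ cannot be dropped in iii), but we do not claim that its growth rate is optimal. Our conditions on the lower order terms are not comparable with those of [12], where $b,c$ are only bounded and continuous in space.

**Conventions.** By a dilation we assume $T=1$. Until Section 6, $\Lambda$ is deterministic. If Assumption 2.4 is not made we set $\nu=0$, and its inequality then holds after enlarging $\Lambda$. Constants $C$ depend on $B,\alpha,\nu,\Lambda$ and on the exponents of the norms involved. We write $L^p_\omega=L^p(\Omega)$. Translations, and dilations with $\delta\le1$, preserve Assumptions 2.2 and 2.3 with the same $\Lambda$.

## 3. Pointwise estimates for random fields

For $\pi=(t,\tau,\zeta)$ with $0\le\tau<t\le1$, set

$$\delta=t-\tau,\qquad\kappa=\langle\zeta\rangle/\delta,\qquad\rho=\delta\langle\zeta\rangle^{-\nu}.$$

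We also fix $\gamma=\min\{\alpha/8,\,1/(4r+2)\}$.

A random field $X_\pi$ with values in a separable Banach space is called *regular in $L^p$*, with exponents $N\ge1$ and $\eta\in(0,1]$, if

$$\|X_\pi-X_{\pi'}\|_{L^p_\omega}\le C\kappa^N|\pi-\pi'|^\eta\qquad\text{whenever }|\pi-\pi'|\le(2\kappa)^{-N}.$$

In every application, **$N$ and $\eta$ are independent of $p$**. If $X$ is regular and bounded in $L^p_\omega$, it stays regular when multiplied by a deterministic function whose size and local Lipschitz constant are bounded by a power of $2\kappa$.

As in [11, Section 3], pathwise bounds come from Kolmogorov's continuity theorem. In the next lemma $\zeta$ may have any dimension $d'$.

**Lemma 3.1.** *Let $\varepsilon>0$, and let $p$ be large in terms of $\varepsilon,N,\eta,d'$. If $X$ is regular in $L^p$ and $\sup_\pi\|X_\pi\|_{L^p_\omega}<\infty$, then $X$ has a continuous version and $\sup_\pi\kappa^{-\varepsilon}|X_\pi|\in L^p_\omega$.*

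*Proof.* Cover $\{2^j\le\kappa<2^{j+1}\}$ by $C2^{jN'}$ boxes whose diameter is a small multiple of $2^{-jN/\eta}$. Here $N'$ depends only on $N,\eta,d'$. Rescale each box to the unit cube. If $p\eta>d'+2$, Kolmogorov's theorem [9, Theorem 1.4.1] gives a continuous version with $E\sup_{\rm box}|X|^p\le C$. Therefore

$$E\sup_\pi\kappa^{-\varepsilon p}|X_\pi|^p\le C\sum_{j\ge0}2^{j(N'-\varepsilon p)},$$

which is finite for $p>N'/\varepsilon$. ∎

Splitting a segment into pieces of length at most one, Assumption 2.4 gives

$$|\sigma_t(w+u)-\sigma_t(w)|+|h_t(w+u)|\le C\langle w\rangle^{-\nu}\langle u\rangle^2.\tag{3.1}$$

We also have $|\sigma_t(w+u)-\sigma_t(w)|\le C|u|^{1/(2r+1)}$. The geometric mean of the two bounds yields

$$|\sigma_t(w+u)-\sigma_t(w)|\le C\langle w\rangle^{-\nu\gamma}|u|^\gamma\langle u\rangle^2.\tag{3.2}$$

Define the normalized noise $\Theta_\pi=D_\delta^{-1}(\theta^{\tau,\zeta}_t-e^{\delta B}\zeta)$.

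**Lemma 3.2.** *The field $\Theta$ is regular in every $L^p$, and $\sup_\pi E\exp(|\Theta_\pi|^2/C)<\infty$. It has a continuous version. For every $\varepsilon\in(0,1)$ there is a random variable $\mu$ with all moments finite such that, a.s., for all $\pi$ and $u\in\mathbb R^d$,*

$$|\Theta_\pi|\le\mu\kappa^\varepsilon,\tag{3.3}$$

$$|\Theta_{(t,\tau,\zeta+u)}-\Theta_\pi|\le\mu\kappa^\varepsilon\langle\zeta\rangle^{-\nu\gamma}(|u|+\delta)^\gamma\langle u\rangle^3.\tag{3.4}$$

*Proof.* We have

$$\Theta_\pi=-\delta^{-1/2}\int_\tau^te^{(t-s)B/\delta}J\sigma_s(e^{(s-\tau)B}\zeta)\,dW_s.$$

The quadratic variation is bounded by a constant, which gives the exponential moment. Regularity follows from Burkholder's inequality and the Hölder continuity of $\sigma$. Lemma 3.1 now gives continuity and (3.3).

Since $\langle e^{sB}\zeta\rangle$ is comparable to $\langle\zeta\rangle$, Burkholder's inequality and (3.2) show that

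$$\frac{\Theta_{(t,\tau,\zeta+u)}-\Theta_\pi}{\langle\zeta\rangle^{-\nu\gamma}(|u|+\delta)^\gamma\langle u\rangle^2}$$

is bounded in every $L^p_\omega$. It is regular as a field indexed by $(t,\tau,(\zeta,u))$, so Lemma 3.1 with $d'=2d$ gives (3.4). ∎

By additivity of the integral and continuity, almost surely for all $\tau\le s<t$ and $\zeta$,

$$\theta_t^{\tau,\zeta}=e^{(t-s)B}\theta_s^{\tau,\zeta}+D_{t-s}\Theta_{(t,s,e^{(s-\tau)B}\zeta)}.\tag{3.5}$$

## 4. Itô–Wentzell shift and the Cauchy problem

Let $p>2$. Let $(\mathcal R_j)_{j\ge0}$ be the Littlewood–Paley blocks associated with $|\cdot|_B$, so that $\mathcal R_j$ localizes to $|\xi|_B\approx2^j$ for $j\ge1$. For a random function $f$ put

$$\|f\|_0=\|f\|_{L^p(\Omega\times\mathbb R^d)},\qquad\|f\|_s=\sup_{j\ge0}2^{js}\|\mathcal R_jf\|_0\quad(s>0).$$

These norms are invariant under *random* translations of $z$. The same definition applies to functions with values in any Banach space in place of $L^p_\omega$. The corresponding spaces with $p=\infty$ are denoted by $C^s$, in agreement with Section 2.

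Write $\mathcal Jf=(f,\nabla_vf,\nabla_v^2f)$. We use interpolation between these norms, and three standard consequences of Bernstein's inequalities and the paraproduct decomposition (see [14, Chapter 5] and [15, Section 2] for these spaces):

$$\|\nabla_vf\|_s\le C\|f\|_{s+1},\tag{4.1}$$

$$\|\phi f\|_s\le C\big(\|\phi\|_\infty\|f\|_s+\|\phi\|_{C^s}\|f\|_0\big),\tag{4.2}$$

$$\big\|\,\|\mathcal Jf\|_{C^{s'}}\big\|_{L^p_\omega}\le C\|f\|_s\qquad\text{if }s>2+s'+Q/p.\tag{4.3}$$

Here $s,s'>0$, and in (4.2) the multiplier $\phi$ may be operator-valued.

Consider the equation

$$d_{\mathbf Y}u=(\mathcal Lu+f)\,dt+(\mathcal G^ku+g^k)\,dW^k\qquad\text{on }[s,1].\tag{4.4}$$

A *solution* is a continuous adapted $L^p(\mathbb R^d)$-valued process with $\sup_t\|u_t\|_{2+\beta}<\infty$ that satisfies the analogue of (1.2) in $L^p(\mathbb R^d)$. For the Langevin equation, estimates like a) below are proved in [15]. We include a proof because we need general $B$ and zero order terms.

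**Proposition 4.1.** *Let $0<\beta<\alpha$. Let $u_s$ be $\mathcal F_s$-measurable and $f,g$ predictable, with*

$$\mathcal D(u_s,f,g):=\|u_s\|_{2+\beta}+\sup_t\big(\|f_t\|_\beta+\|g_t\|_{1+\beta}\big)<\infty.$$

*a) Equation (4.4) has a unique solution, and $\sup_t\|u_t\|_{2+\beta}\le C\mathcal D(u_s,f,g)$.*

*b) If $\phi_t(z)=\xi\cdot e^{-tB}z$, then $\sup_t\|e^{\phi_t}u_t\|_{2+\beta}\le C\mathcal D(e^{\phi_s}u_s,e^\phi f,e^\phi g)$. Here $C$ also depends on an upper bound for $|\xi|$.*

*c) If $f=g=0$ and $u_s\ge0$, then $u\ge0$.*

*Proof. Step 1: frozen coefficients.* Let $a,\sigma$ be independent of $z$ and $b=c=h=0$. Let $P^A_{t,s}f$ be the convolution of $f\circ e^{-(t-s)B}$ with the centred Gaussian of covariance $\mathcal C_{t,s}$. Put $R=1+4^j(t-s)$. We claim that for $m>0$,

$$\|\mathcal R_jP^A_{t,s}f\|_0\le CR^{-2}2^{-jm}\|f\|_m.\tag{4.5}$$

This is clear for $j=0$, so let $j\ge1$. If $l\le j$, the spectrum of $(\mathcal R_lf)\circ e^{-(t-s)B}$ lies in $\{|\xi|_B\le C2^lR^r\}$. Only indices with $2^l\ge C^{-1}2^jR^{-r}$ can therefore contribute, and

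$$\|\mathcal R_j(f\circ e^{-(t-s)B})\|_0\le CR^{rm}2^{-jm}\|f\|_m.$$

Since $\mathcal C_{t,s}\ge C^{-1}D_{t-s}^2$, the Gaussian is the convolution of a random probability measure with the kernel of the multiplier $\exp(-|D_{t-s}\xi|^2/2C)$. On the $j$-th annulus, rescaled to unit size, all derivatives of this multiplier are $O(R^{-N})$ for every $N$. This proves (4.5).

By the Itô–Wentzell formula for distribution-valued processes [8], $u$ solves (4.4) if and only if $\tilde u_t(z)=u_t(z-M_{t,s})$ solves

$$d_{\mathbf Y}\tilde u=\big(\tfrac12A^{ij}\partial_{v_iv_j}\tilde u+\tilde f-\sigma^k\cdot\nabla_v\tilde g^k\big)dt+\tilde g^k\,dW^k,$$

where $\tilde f,\tilde g$ are shifted in the same way. Let $U_t=\int_s^tP^I_{t,s'}\tilde g^k_{s'}\,dW^k_{s'}$. This is an Itô integral, because $P^I$ is deterministic. For each $\omega$, the difference $\tilde u-U$ solves a PDE whose solution is unique by the Fourier transform. Thus

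$$\tilde u_t=U_t+P^A_{t,s}u_s+\int_s^tP^A_{t,s'}\Big(\tilde f-\sigma^k\cdot\nabla_v\tilde g^k+\tfrac12(A-I)^{ij}\partial_{v_iv_j}U\Big)_{s'}ds'.$$

By (4.5) and the inequalities of Burkholder and Minkowski, the stochastic integral gains a factor $2^{-j}$ on the $j$-th block. The Lebesgue integral gains $4^{-j}$. This proves a) for frozen coefficients.

*Step 2: the a priori estimate.* Let $u$ be a solution for general coefficients. Take a smooth $\chi$ supported in $\{|z|_B\le\epsilon\}$ with $\int\chi^2=1$, and put

$$V_t(z,w)=\chi(z-e^{tB}w)\,u_t(z).$$

We regard $V_t$ as a function of $z$ with values in $L^p(\Omega\times\mathbb R^d_w)$. Since $u_t(z)=\int\chi(z-e^{tB}w)V_t(z,w)\,dw$, estimate (4.2) shows that $\|V_t\|_{2+\beta}$ and $\|u_t\|_{2+\beta}$ are comparable, with constants depending on $\epsilon$.

For each $w$, the process $V$ solves the frozen equation with coefficients $a^w_t=a_t(e^{tB}w)$ and $\sigma^w_t=\sigma_t(e^{tB}w)$. Its free terms are

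$$F=\tfrac12(a-a^w)^{ij}\partial_{v_iv_j}V+F',\qquad G^k=(\sigma-\sigma^w)^k\cdot\nabla_vV+G'^k.$$

Here $F'$ is a localized linear combination of $f,u,\nabla_vu$, and $G'$ is one of $g,u$. The transport term contributes only $(By\cdot\nabla\chi(y))\,u$ with $y=z-e^{tB}w$.

On $\{|y|_B\le2\epsilon\}$ the differences $a-a^w$ and $\sigma-\sigma^w$ are $O(\epsilon^\alpha)$. Inserting a cutoff and using (4.1) and (4.2), we get

$$\|F\|_\beta+\|G\|_{1+\beta}\le C\epsilon^\alpha\|V\|_{2+\beta}+C_\epsilon\big(\|u\|_{2+\beta/2}+\mathcal D\big).$$

Step 1 holds unchanged with the extra integration in $w$. Choosing $\epsilon$ small and interpolating, we obtain

$$\sup_{s'\le t}\|u_{s'}\|_{2+\beta}\le C\mathcal D+C\sup_{s'\le t}\|u_{s'}\|_0.$$

The equation itself gives $\|u_t\|_0^2\le C\mathcal D^2+C\int_s^t\|u_{s'}\|^2_{2+\beta}\,ds'$. Gronwall's lemma yields the estimate in a), and hence uniqueness.

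Existence follows by the method of continuity along the coefficients $(\vartheta a+(1-\vartheta)I,\vartheta b,\vartheta c,\vartheta\sigma,\vartheta h)$, $0\le\vartheta\le1$. These are uniformly coercive.

*Step 3: weights.* Let $\Phi=\phi-\log(1+e^\phi/N)$. Then $\mathbf Y\Phi=0$, the function $e^\Phi$ is bounded, and the spatial derivatives of $\Phi$ are bounded uniformly in $N$. The process $e^\Phi u$ solves (4.4) with free terms $e^\Phi f,e^\Phi g$, the same $a,\sigma$, and lower order coefficients

$$b-a\nabla_v\Phi,\qquad c-b\cdot\nabla_v\Phi+\tfrac12a^{ij}(\partial_{v_i}\Phi\,\partial_{v_j}\Phi-\partial_{v_iv_j}\Phi),\qquad h^k-\sigma^k\cdot\nabla_v\Phi.$$

Apply a), note that $e^{\Phi-\phi}$ is bounded in $C^{2+\beta}$ uniformly in $N$, and let $N\to\infty$. This proves b).

*Step 4: positivity.* Suppose first that $a$ is Lipschitz in $v$. Apply Itô's formula to $\int(u_t^-)^p\,dz$ along the curves of (1.2) and integrate by parts. The drift is at most

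$$\int_{\{u<0\}}\Big(-\tfrac{p(p-1)}2|u|^{p-2}A\nabla_vu\cdot\nabla_vu+C|u|^{p-1}|\nabla_vu|+C|u|^p\Big)dz\le C'\int(u^-)^p\,dz.$$

So $u^-=0$ by Gronwall's lemma. In general, mollify $a$ in $z$. The mollifications converge in $C^\beta$ uniformly in $(t,\omega)$, so the solutions converge by a). ∎

We denote by $S_{t,s}$ the solution operator for $f=g=0$. By uniqueness, $S_{t,s'}S_{s',s}=S_{t,s}$.

**Remark 4.2.** The method of continuity builds the solution by Neumann series from the explicit solution for $a=I$, $\sigma=0$. Three properties are inherited from that case.

1. The solution does not depend on the admissible pair $(p,\beta)$.
2. If two sets of coefficients agree a.e. before a stopping time, so do the solutions with the same data.
3. If $\sigma=h=0$, then $S_{t,s}$ acts for each $\omega$ as the solution operator of the corresponding deterministic PDE.

## 5. Multiscale parametrix method

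From now on $\beta=\alpha/2$, and $p>2Q/\beta$ is arbitrary. By a translation we place the pole at $(0,0)$, except when we compare different poles.

### 5.1. Parametrix expansion

Let $\bar S$ be the solution operator (1.3) for the frozen coefficients $\bar a_t=a_t(0)$ and $\bar\sigma_t=\sigma_t(0)$, with no lower order terms. The parametrix is $Z_t=k_{t,0}$. It has integral one and satisfies $Z_t=\bar S_{t,s}Z_s$.

We measure functions at scale $t$ by

$$\mathbf N^\lambda_t(f)=\sup_{|\xi|\le\lambda}\big\|e^{\xi\cdot y}\,t^{Q/2}f(D_ty)\big\|_{2+\beta},\qquad\mathbf N_t=\mathbf N_t^1.$$

Set

$$\mathsf w(y)=\sum_{i=1}^d\cosh y_i,\qquad K_0=\sup_{|s|\le1}|e^{sB}|,\qquad K=K_0(K_0+1),\qquad L=4dK^2.$$

We have $\mathsf w(y)\ge\frac12e^{|y|/\sqrt d}$. By Hölder's inequality, $\|\int f\|_{L^p_\omega}\le C\mathbf N_t(f)$. Since $|D_{s/t}\xi|\le\sqrt{s/t}\,|\xi|$, we also have

$$\mathbf N_t^K(f)\le C\mathbf N_s(f)\qquad\text{if }L\le t/s\le L^2.\tag{5.1}$$

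Thus a change of scale gains exponential weight. This gain compensates the loss of weight in the next lemma.

Let $S'$ be the solution operator for a second set of coefficients satisfying Assumptions 2.2 and 2.3. After dilating both sets by $t$, let $\mathrm d_t$ be the supremum over $[0,1]\times\Omega$ of

$$\|(a-a',b-b',c-c')/\mathsf w\|_{C^\beta}+\|(\sigma-\sigma',h-h')/\mathsf w\|_{C^{1+\beta}}.$$

If $S'=\bar S$, then $\mathrm d_t\le Ct^{\alpha/2}$, because $|D_ty|_B=\sqrt t\,|y|_B$. This bound remains true with $\alpha$ in place of $\beta$.

In the rest of this subsection, $f$ is $\mathcal F_s$-measurable.

**Lemma 5.1.** *For $0\le s<t\le1$,*

$$\mathbf N_t(S_{t,s}f)\le C\mathbf N^K_t(f),\qquad\mathbf N_t(S_{t,s}f-S'_{t,s}f)\le C\,\mathrm d_t\,\mathbf N^K_t(f).$$

*Proof.* Dilate so that $t=1$, and let $\phi_{s'}(y)=\xi\cdot e^{(1-s')B}y$ with $|\xi|\le1$. The first bound is Proposition 4.1 b).

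The difference solves (4.4) with zero initial datum and free terms $(\mathcal L-\mathcal L')u'$ and $(\mathcal G-\mathcal G')u'$, where $u'=S'_{\cdot,s}f$. By (4.1) and (4.2), their norms with the weight $e^\phi$ are at most

$$C\,\mathrm d_t\sup_{s'}\ \sup_{|\xi'|\le K_0+1}\|e^{\xi'\cdot y}u'_{s'}\|_{2+\beta}.$$

Now apply Proposition 4.1 b) to $u'$ and to the difference. ∎

**Lemma 5.2.** *We have $\mathbf N_t(Z_t)\le C$. If $t\ge Ls>0$, then*

$$\mathbf N_t(\bar S_{t,s}f)\le C\big\|{\textstyle\int}f\big\|_{L^p_\omega}+C\sqrt{s/t}\;\mathbf N_s(f).$$

*Proof.* Dilate so that $t=1$, and write $k=k_{1,s}$ and $M=M_{1,s}$. The covariance of $k$ is bounded above and below by deterministic constants. Let $[\,\cdot\,]$ be the norm $\mathbf N_1$ computed for fixed $\omega$. Then

$$[k]\le Ce^{|M|},\qquad[k(\cdot-y)-k]\le C|y|\,e^{|M|+|y|}.$$

The first bound, with $s=0$, gives the estimate for $Z$.

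In (1.3) substitute $w=D_sw'$, and put $\hat f=s^{Q/2}f\circ D_s$. The shift $y=e^{(1-s)B}D_sw'$ satisfies $|y|\le K_0\sqrt s\,|w'|\le|w'|/(2\sqrt d)$. By Hölder's inequality in $w'$,

$$[\bar S_{1,s}f]\le Ce^{|M|}\Big(\big|{\textstyle\int}f\big|+\sqrt s\,\|\mathsf w\hat f\|_{L^p(\mathbb R^d)}\Big).$$

The bracket is $\mathcal F_s$-measurable, and $E[e^{p|M|}\mid\mathcal F_s]\le C$. Taking $L^p_\omega$ norms proves the claim, with no loss in $p$. ∎

**Proposition 5.3.** *If $t\ge Ls>0$, then*

$$\mathbf N_t(S_{t,s}f)\le C\mathbf N_s(f),\qquad\mathbf N_t(S_{t,s}f-\bar S_{t,s}f)\le Ct^{\alpha/2}\mathbf N_s(f),\tag{5.2}$$

$$\mathbf N_t(S_{t,s}f)\le C\big\|{\textstyle\int}f\big\|_{L^p_\omega}+C(s/t)^{\alpha/4}\mathbf N_s(f).\tag{5.3}$$

*Proof.* Choose $s=t_0<\dots<t_m=t$ with consecutive ratios in $[L,L^2]$, and put $u_j=S_{t_j,s}f$. Our parametrix expansion is the identity

$$u_l=\bar S_{t_l,s}f+\sum_{j=1}^l\bar S_{t_l,t_j}\big(S_{t_j,t_{j-1}}-\bar S_{t_j,t_{j-1}}\big)u_{j-1}.$$

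By (5.1) and Lemmas 5.1 and 5.2, we have $\mathbf N_{t_l}(\bar S_{t_l,s}f)\le C\mathbf N_s(f)$ and

$$\mathbf N_{t_l}(u_l-\bar S_{t_l,s}f)\le C\sum_{j\le l}t_j^{\alpha/2}\,\mathbf N_{t_{j-1}}(u_{j-1}).$$

Since $\sum_jt_j^{\alpha/2}\le Ct^{\alpha/2}$, the discrete Gronwall lemma gives (5.2).

If $t<L^2s$, then (5.3) follows from (5.2). Otherwise let $t'=\sqrt{st}$. Lemma 5.2 and (5.2) give

$$\mathbf N_t(S_{t,s}f)\le C\mathbf N_{t'}(S_{t',s}f)\le C\big\|{\textstyle\int}f\big\|_{L^p_\omega}+C\big((s/t)^{1/4}+(st)^{\alpha/4}\big)\mathbf N_s(f).$$

As $st\le s/t$, this proves (5.3). ∎

We can now define the fundamental solution. For $Ls'\le s\le t/L$, estimate (5.2) gives

$$\mathbf N_t(S_{t,s'}Z_{s'}-S_{t,s}Z_s)\le C\mathbf N_s\big((S_{s,s'}-\bar S_{s,s'})Z_{s'}\big)\le Cs^{\alpha/2}.$$

Hence $\Gamma_t:=\lim_{s\to0}S_{t,s}Z_s$ exists in the norm $\mathbf N_t$. It does not depend on $p$, and

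$$\Gamma_t=S_{t,s}\Gamma_s\quad(0<s<t),\qquad\mathbf N_t(\Gamma_t-Z_t)\le Ct^{\alpha/2}.\tag{5.4}$$

In particular $\|\int\Gamma_s-1\|_{L^p_\omega}\le Cs^{\alpha/2}$. Applying (5.3) to $f-\Gamma_s$, we obtain for $t\ge Ls$

$$\mathbf N_t(S_{t,s}f-\Gamma_t)\le C\big\|{\textstyle\int}f-1\big\|_{L^p_\omega}+C(s/t)^{\alpha/4}\big(1+\mathbf N_s(f)\big).\tag{5.5}$$

Let $\psi\in C_c^\infty$ be a probability density and $\psi_s=s^{-Q/2}\psi\circ D_s^{-1}$. The operator $\bar S$ preserves integrals. So by Lemma 5.1, $f=S_{s,0}\psi_s$ satisfies $\mathbf N_s(f)\le C$ and $\|\int f-1\|_{L^p_\omega}\le Cs^{\alpha/2}$. Therefore

$$\mathbf N_t(S_{t,0}\psi_s-\Gamma_t)\le C(s/t)^{\alpha/4}.\tag{5.6}$$

By Proposition 4.1 c), it follows that $\Gamma_t\ge0$.

Undoing the translation defines $\Gamma(t,z;\tau,\zeta)$ for every pole. We set

$$\hat\Gamma_\pi(y)=\delta^{Q/2}\,\Gamma(t,e^{\delta B}\zeta+D_\delta y;\tau,\zeta).$$

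### 5.2. Gaussian bounds for the moments

**Proposition 5.4.** *There is $\lambda_0=\lambda_0(p)>0$ such that*

$$\sup_\pi\big\|\,\|e^{\lambda_0|y|^2}\mathcal J\hat\Gamma_\pi\|_{C^{\beta/2}}\big\|_{L^p_\omega}\le C.\tag{5.7}$$

*Proof.* The construction commutes with translations and dilations, so assume $\pi=(1,0,0)$. Given $\xi\in\mathbb R^d$, let $N=\lceil K_0^2\langle\xi\rangle^2\rceil$ and $\phi_s(z)=\xi\cdot e^{(1-s)B}z$. The linear function $\phi_s\circ D_{1/N}$ has gradient of norm at most one. Put

$$X_j=\big\|N^{-Q/2}(e^{\phi_{j/N}}\Gamma_{j/N})\circ D_{1/N}\big\|_{2+\beta}.$$

Then $X_1\le C$ by (5.4). Proposition 4.1 b), applied to the equation dilated by $1/N$, gives $X_{j+1}\le CX_j$. Undoing the dilation costs a power of $N$, so

$$\|e^{\xi\cdot y}\Gamma_1\|_{2+\beta}\le Ce^{C|\xi|^2}.$$

Integrate against $e^{-|\xi|^2/(8\lambda_0)}d\xi$ with $\lambda_0$ small. This gives $\|e^{2\lambda_0|y|^2}\Gamma_1\|_{2+\beta}\le C$, and (5.7) follows from (4.3). ∎

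**Lemma 5.5.** *The field $\mathcal J\hat\Gamma_\pi$, with values in $C_0(\mathbb R^d)$, is regular in every $L^p$, with exponents independent of $p$.*

*Proof.* The norms $\|\hat\Gamma_\pi\|_{2+\beta}$ are bounded. By interpolation and (4.3) with $s=2+\beta/2$, it suffices to estimate $\|\hat\Gamma_\pi-\hat\Gamma_{\pi'}\|_0$. Let $\epsilon=|\pi-\pi'|\le(2\kappa)^{-N}$ with $N$ large.

By (5.7), composing $\hat\Gamma_{\pi'}$ with an affine map at distance $\epsilon'\le\frac14$ from the identity changes it by $O(\epsilon'^{\,\beta/(4r+2)})$ in $\|\cdot\|_0$. The changes of frame below, including $e^{(t'-t)B}$, are of this kind, with $\epsilon'$ at most $\epsilon$ times a fixed power of $2\kappa$. We may therefore disregard them, and likewise the ratio of the two normalizing factors.

Suppose first that only $t$ varies, with $t<t'$. By the equation and Burkholder's inequality,

$$\|\Gamma_{t'}\circ e^{(t'-t)B}-\Gamma_t\|_0\le C\delta^{-Q-1}\epsilon^{1/2}.$$

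Suppose next that only the pole varies, with $\tau\le\tau'$. Put $s=(\langle\zeta\rangle\epsilon)^{1/(r+2)}$ and $s'=\tau+s-\tau'$. Then $s\le\delta/L$, $s'\in[s/2,s]$ and

$$|D_s^{-1}(e^{sB}\zeta-e^{s'B}\zeta')|\le C.$$

Let $f=\Gamma(\tau+s,\cdot\,;\tau',\zeta')$. By (5.4) for the pole $(\tau',\zeta')$, we have $\|\int f-1\|_{L^p_\omega}\le Cs^{\alpha/2}$, and $\mathbf N_s(f)\le C$ in the frame of $(\tau,\zeta)$. In that frame, (5.5) gives

$$\mathbf N_\delta\big(\Gamma(t,\cdot\,;\tau',\zeta')-\Gamma(t,\cdot\,;\tau,\zeta)\big)\le C(s/\delta)^{\alpha/4}.$$

Both bounds have the required form. ∎

By Lemma 3.1 we may fix a version for which $\mathcal J\Gamma$ is jointly continuous. This version is nonnegative everywhere, almost surely.

### 5.3. Upper bound for the fundamental solution and its derivatives

To benefit from flattening, we compare $\Gamma$ with a kernel in which only the noise is frozen.

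**Lemma 5.6.** *There are deterministic $C_0,c_0>0$, independent of $p$, and random functions $H_\pi$ such that*

$$\|\hat\Gamma_\pi-H_\pi\|_{2+\beta}\le C\rho^{\alpha/4}.\tag{5.8}$$

*The $H_\pi$ satisfy (5.7), possibly with a smaller $\lambda_0$. For each $\pi$, almost surely,*

$$|\mathcal JH_\pi(y)|\le C_0e^{-c_0|y-\Theta_\pi|^2},\qquad\inf_{|y-\Theta_\pi|\le1}H_\pi(y)\ge c_0-C_0\delta^{\alpha/2}.\tag{5.9}$$

*Proof.* Translate the pole to the origin. Let $S'$ and $\Gamma'$ correspond to the coefficients $(A+\bar\sigma\bar\sigma^*,b,c,\bar\sigma,0)$, and let $H_\pi=\hat\Gamma'_\pi$. This equation has the same parametrix $Z$, and Proposition 5.4 applies to it.

The differences of the coefficients are $\sigma\sigma^*-\bar\sigma\bar\sigma^*$, $\sigma-\bar\sigma$ and $h$. After dilation by $s$ and division by $\mathsf w$, the first is $O(s^{\alpha/2})$ in $C^\alpha$ and the others are $O(s^{\alpha/2})$ in $C^{1+\alpha}$. By (3.1), all three are $O(\langle\zeta\rangle^{-\nu})$ in the supremum norm. Interpolation with weight $\alpha/4$ on the latter bound gives

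$$\mathrm d_s\le C\big(s\langle\zeta\rangle^{-\nu}\big)^{\alpha/4}.$$

With $t_j=L^{-j}\delta$ we have

$$\Gamma_\delta-\Gamma'_\delta=\sum_{j<m}S'_{\delta,t_j}\big(S_{t_j,t_{j+1}}-S'_{t_j,t_{j+1}}\big)\Gamma_{t_{j+1}}+S'_{\delta,t_m}(\Gamma_{t_m}-\Gamma'_{t_m}).$$

The last term tends to zero as $m\to\infty$, by (5.2) and (5.4). By (5.1), (5.2) and Lemma 5.1, the sum has $\mathbf N_\delta$ norm at most $C\sum_j\mathrm d_{t_j}\le C\rho^{\alpha/4}$. This proves (5.8).

The shift by $M_{s,0}$ turns the equation for $S'$ into a PDE without noise, with coefficients $(A,b,c)_s(z-M_{s,0})$. For each $\omega$ these satisfy Assumptions 2.2 and 2.3 with a deterministic constant. Let $\Gamma^\omega$ be the kernel of this deterministic PDE. By Remark 4.2 and (5.6),

$$H_\pi(y)=\hat\Gamma^\omega_\pi(y-\Theta_\pi)\qquad\text{a.s.}$$

Apply (5.4), (4.3) and (5.7) to $\Gamma^\omega$, with one fixed value of $p$. Its rescaled parametrix is a centred Gaussian with covariance comparable to the identity. This gives (5.9). ∎

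**Proposition 5.7.** *For $\varepsilon>0$ and large $p$ there are $\lambda_1>0$ and $\mu\in L^p_\omega$ such that, a.s., for all $\pi$,*

$$\sup_ye^{\lambda_1|y-\Theta_\pi|^2}|\mathcal J\hat\Gamma_\pi(y)|\le C_0+\mu\kappa^\varepsilon\rho^\gamma,\tag{5.10}$$

$$\inf_{|y-\Theta_\pi|\le1}\hat\Gamma_\pi(y)\ge c_0-C_0\delta^{\alpha/2}-\mu\kappa^\varepsilon\rho^\gamma.\tag{5.11}$$

*Proof.* Choose $\lambda_1\le c_0$ so small that $4\lambda_1\le\lambda_0(4p)$ and that $e^{4\lambda_1|\Theta_\pi|^2}$ is bounded in $L^{4p}_\omega$. Let

$$X_\pi=\Big(\sup_ye^{\lambda_1|y-\Theta_\pi|^2}|\mathcal J\hat\Gamma_\pi|-C_0\Big)^++\Big(c_0-C_0\delta^{\alpha/2}-\inf_{|y-\Theta_\pi|\le1}\hat\Gamma_\pi\Big)^+.$$

For any function $g$,

$$e^{\lambda_1|y-\Theta_\pi|^2}|g|\le e^{2\lambda_1|\Theta_\pi|^2}\big(e^{4\lambda_1|y|^2}|g|\big)^{1/2}|g|^{1/2}.\tag{5.12}$$

Take $g=\mathcal J(\hat\Gamma_\pi-H_\pi)$. Hölder's inequality, (4.3), (5.7) and Lemma 5.6 give $\|X_\pi\|_{L^p_\omega}\le C\rho^{\alpha/8}\le C\rho^\gamma$.

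The field $X$ is regular in $L^p$, with exponents independent of $p$ and $\lambda_1$. For its first term, use Lemma 5.5, inequality (5.12) with $g=\mathcal J(\hat\Gamma_\pi-\hat\Gamma_{\pi'})$, and

$$\big|e^{\lambda_1|y-\Theta|^2}-e^{\lambda_1|y-\Theta'|^2}\big|\le C|\Theta-\Theta'|\,e^{4\lambda_1(|y|^2+|\Theta|^2+|\Theta'|^2)}.$$

For its second term, use Lemmas 3.2 and 5.5 and the Hölder bound in (5.7).

Lemma 3.1, applied to $\rho^{-\gamma}X$, gives $X_\pi\le\mu\kappa^\varepsilon\rho^\gamma$ on a countable dense set of parameters. Since $X$ is lower semicontinuous in $\pi$, the bound holds everywhere. ∎

**Lemma 5.8.** *Let $f\in C_c^\infty$, or $f=\Gamma(s,\cdot\,;\tau,\zeta)$ with $\tau<s$. Then, for $t>s$,*

$$S_{t,s}f=\int\Gamma(t,\cdot\,;s,w)f(w)\,dw\qquad\text{a.s.}$$

*Almost surely, (2.1) holds for all values of the variables.*

*Proof.* In both cases $w\mapsto f(w)$ is continuous and integrable with values in $L^{2p}_\omega$. By uniqueness, $S_{t,s}$ commutes with multiplication by the $\mathcal F_s$-measurable variables $f(w)$. Hence

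$$S_{t,s}(\psi_\epsilon*f)=\int f(w)\,S_{t,s}[\psi_\epsilon(\cdot-w)]\,dw.$$

Let $\epsilon\to0$. The left side tends to $S_{t,s}f$, by Proposition 4.1 with $\beta/2$ in place of $\beta$. On the right side use (5.6) with exponent $2p$, which is uniform in $w$.

This proves the formula, and so (2.1) on a countable dense set. It extends to all variables by continuity and dominated convergence, using (3.3) and (5.10). ∎

### 5.4. Lower bound for the fundamental solution

**Lemma 5.9.** *Let $y\in\mathbb R^d$, $N\ge1$ and $\delta'=\delta/N$. There are points $g_0=0,\dots,g_N=D_\delta y$ with*

$$|D_\delta^{-1}g_i|\le C|y|,\qquad|D_{\delta'}^{-1}(g_{i+1}-e^{\delta'B}g_i)|\le C|y|/\sqrt N.$$

*Proof.* By scaling, let $\delta=1$. Solve $\dot g=Bg+J\upsilon$ with $g(0)=0$ and the control $\upsilon_s=J^*e^{(1-s)B^*}\mathcal Q^{-1}y$. Then $g(1)=y$ and $|\upsilon|\le C|y|$. Put $g_i=g(i/N)$, and use $D_{\delta'}^{-1}e^{sB}J=\delta'^{-1/2}e^{sB/\delta'}J$. ∎

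Fix $\omega$ for which $\Gamma\ge0$ and (2.1), (3.3)–(3.5) and (5.11) hold, with a common $\mu\ge1$. In this subsection the constants do not depend on $\omega$, $\varepsilon$ or $p$.

**Proposition 5.10.** *Let $\varepsilon$ be small enough, and put $y=D_\delta^{-1}(z-\theta_t^{\tau,\zeta})$. Then*

$$\Gamma(t,z;\tau,\zeta)\ge\delta^{-Q/2}\exp\big(-C|y|^2-C(\mu\langle\zeta\rangle^\varepsilon)^C\big).$$

*If $\nu>0$, the factor $\langle\zeta\rangle^\varepsilon$ can be omitted.*

*Proof.* Write $m_\pi=\mu\kappa^\varepsilon$. Given $N$, set $\delta'=\delta/N$ and $t_i=\tau+i\delta'$. Given points $z_0=\zeta,\dots,z_N=z$, let $E_0=\{\zeta\}$, $E_N=\{z\}$ and

$$E_i=\{w:|D_{\delta'}^{-1}(w-z_i)|\le1/(4K_0)\},\qquad0<i<N.$$

Suppose that, for some $\ell\ge0$, we have $\Gamma(t_{i+1},w';t_i,w)\ge e^{-\ell}\delta'^{-Q/2}$ for all $i$, $w\in E_i$ and $w'\in E_{i+1}$. Then (2.1) and positivity give

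$$\Gamma(t,z;\tau,\zeta)\ge e^{-N(\ell+C)}\delta^{-Q/2}.\tag{5.13}$$

For such $w,w'$ we write $\pi_i=(t_{i+1},t_i,w)$. With $g_i$ from Lemma 5.9, we put

$$e_i=D_{\delta'}^{-1}\big[(w'-z_{i+1})-e^{\delta'B}(w-z_i)+(g_{i+1}-e^{\delta'B}g_i)\big].$$

*Step 1: chaining along the noise.* We claim that there is $C_1$ such that

$$N\ge C_1\langle y\rangle^2\ \text{ and }\ C_1(m_\pi N)^5\rho^{\gamma/2}\le1\quad\Longrightarrow\quad\Gamma(t,z;\tau,\zeta)\ge e^{-CN}\delta^{-Q/2}.\tag{5.14}$$

Take $z_i=\theta^{\tau,\zeta}_{t_i}+g_i$, with $g_i$ associated with $y$. Then $|e_i|\le\frac12+C|y|/\sqrt N$. Let $\bar w_i=e^{(t_i-\tau)B}\zeta$ and $\bar\pi_i=(t_{i+1},t_i,\bar w_i)$. By (3.5),

$$D_{\delta'}^{-1}(w'-\theta_{t_{i+1}}^{t_i,w})=e_i+\Theta_{\bar\pi_i}-\Theta_{\pi_i}.\tag{5.15}$$

Estimate (3.3) and Lemma 5.9 give $|w-\bar w_i|\le C\sqrt\delta\,m_\pi N$. Since $\kappa(\bar\pi_i)\le CN\kappa$, estimate (3.4) yields

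$$|\Theta_{\bar\pi_i}-\Theta_{\pi_i}|\le C(m_\pi N)^5\rho^{\gamma/2}.$$

The ratio $\langle w\rangle/\langle\zeta\rangle$ and its inverse are at most $Cm_\pi N$. Hence

$$m_{\pi_i}\,\rho(\pi_i)^\gamma\le C(m_\pi N)^3\rho^\gamma.$$

Finally, $\delta'\le1/C_1$. For large $C_1$, the vector (5.15) therefore has norm at most one, and (5.11) gives

$$\Gamma(t_{i+1},w';t_i,w)\ge\tfrac12c_0\,\delta'^{-Q/2}.$$

Now (5.14) follows from (5.13).

*Step 2: chaining the blocks.* Let $\vartheta=\gamma/40$ and $\varepsilon\le\vartheta/6$. We claim that there is $C_2$ such that

$$\Gamma(t,z;\tau,\zeta)\ge e^{-CR}\delta^{-Q/2},\qquad R:=C_2+\langle y\rangle^2+m_\pi^{6/\vartheta}.\tag{5.16}$$

Take $N=\lceil R^{1-\vartheta}\rceil$ and $z_i=e^{(t_i-\tau)B}\zeta+g_i$. This time $g_i$ is associated with $y+\Theta_\pi$, whose norm is at most $2\sqrt R$.

For $w\in E_i$ we have $\kappa(\pi_i)\le C\kappa R^2$, so $m_{\pi_i}\le CR^{\vartheta/2}$. By (3.3),

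$$|D_{\delta'}^{-1}(w'-\theta_{t_{i+1}}^{t_i,w})|=|e_i-\Theta_{\pi_i}|\le CR^{\vartheta/2}.$$

Thus the first condition in (5.14) holds for $(\pi_i,w')$ with an integer $N'\le CR^\vartheta$. Since $\rho(\pi_i)\le1/N\le R^{-1/2}$,

$$(m_{\pi_i}N')^5\rho(\pi_i)^{\gamma/2}\le CR^{15\vartheta/2-\gamma/4}=CR^{-\gamma/16}.$$

So the second condition also holds if $C_2$ is large. By Step 1 we may take $\ell=CR^\vartheta$ in (5.13), which proves (5.16).

*Step 3: removing the singularity at $\delta=0$.* If $\langle y\rangle^2\ge m_\pi^{6/\vartheta}$, then (5.16) gives the assertion.

Otherwise let $N=\lceil C_1\langle y\rangle^2\rceil\le Cm_\pi^{6/\vartheta}$. If the second condition in (5.14) holds, the assertion follows from Step 1. If it fails, then

$$\rho^{-1}\le Cm_\pi^{N_0},\qquad N_0=70/(\vartheta\gamma).$$

Since $\kappa\le\langle\zeta\rangle/\rho$, we get $m_\pi\le C\mu\langle\zeta\rangle^\varepsilon m_\pi^{N_0\varepsilon}$. For $N_0\varepsilon\le\frac12$ this implies $m_\pi\le C(\mu\langle\zeta\rangle^\varepsilon)^2$.

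If $\nu>0$, we use $\kappa\le\rho^{-1/\nu}$ instead, and obtain $m_\pi\le C\mu^2$ for $N_0\varepsilon\le\nu/2$. In either case (5.16) concludes the proof. ∎

## 6. Finale: proof of Theorem 2.5

Assume first that $\Lambda$ is deterministic.

*The estimates.* Part i) follows from Lemmas 5.5 and 5.8, and part ii) from (5.7). For $\varepsilon\le\gamma$ we have

$$\kappa^\varepsilon\rho^\gamma=\delta^{\gamma-\varepsilon}\langle\zeta\rangle^{\varepsilon-\nu\gamma}\le\langle\zeta\rangle^\varepsilon,$$

and the left side is at most one if $\varepsilon\le\nu\gamma$. So (5.10) gives the upper bounds in iii) and iv). Proposition 5.10 gives the lower bounds after renaming $\mu$ and $\varepsilon$, since $\varepsilon$ can be taken arbitrarily small and $p$ arbitrarily large.

*The equation.* By (5.4), identity (1.2) holds in $L^p(\mathbb R^d)$. By (4.3), each of its terms is continuous in $z$ with values in $L^p_\omega$. It therefore holds a.s. for every $z$.

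*The initial condition.* Let $\varphi\in C_c^\infty$ and $U_t=(S_{t,\tau}\varphi)\circ e^{(t-\tau)B}$. The equation gives $\|U_t-U_{t'}\|_0\le C|t-t'|^{1/2}$. By (4.3), a fixed Euclidean Hölder norm of $U_t$ is bounded in $L^p_\omega$. For large $p$, interpolation and Kolmogorov's theorem show that $U$ is a.s. continuous on $[\tau,1]$ in the supremum norm. By Lemma 5.8, Definition 2.1 ii) holds for $\varphi$. Since $\Gamma\ge0$, it extends by uniform approximation to $\varphi\in C_c$.

If $(t,z)$ is close to $(\tau,z_0)$ and $|\zeta-z_0|\ge1$, then (3.3) gives $|z-\theta_t^{\tau,\zeta}|\ge|\zeta-z_0|/2$. By (2.2),

$$\int_{|\zeta-z_0|\ge1}\Gamma(t,z;\tau,\zeta)\,d\zeta\le\mu\,\delta^{-Q/2}\int_{|\zeta-z_0|\ge1}\langle\zeta\rangle^\varepsilon e^{-\lambda_1|\zeta-z_0|^2/(4\delta)}\,d\zeta\longrightarrow0.$$

This proves the initial condition for all bounded continuous $\varphi$.

*Random $\Lambda$.* Let $\Lambda_t$ be the smallest constant for which the assumptions hold at time $t$. It is predictable, being a supremum over countably many points. For $N\in\mathbb N$, replace the coefficients by $(I,0,0,0,0)$ on $\{\Lambda_t>N\}$, and let $\Gamma^N$ be the resulting fundamental solution. Consider the stopping times

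$$T_N=\inf\Big\{t:\int_0^t1_{\{\Lambda_s>N\}}\,ds>0\Big\}.$$

By Remark 4.2 and (5.6), $\Gamma^{N'}=\Gamma^N$ for $t\le T_N$ whenever $N'\ge N$. The centres $\theta$ agree in the same way. On $\{\Lambda\le N\}$ we have $T_N\ge1$, and these events exhaust $\Omega$. By locality of the Itô integral, $\Gamma=\lim_N\Gamma^N$ is a fundamental solution. On $\{\Lambda\le N\}$ it inherits the properties of $\Gamma^N$. ∎

**Remark 6.1 (Comparison with [11]).** The hypotheses of [11, Theorem 2.6] imply Assumptions 2.2–2.4 with a random $\Lambda$. The bounds there are written in terms of $g^{-1}(z)-\gamma_t^{\tau,\zeta}$, where $g$ is the Itô–Wentzell flow and $\gamma^{\tau,\zeta}$ is the integral curve of the transformed drift. We check that they follow from ours.

By the Itô–Wentzell formula, $\Phi_t=g(\gamma_t^{\tau,\zeta})$ solves

$$d\Phi=B\Phi\,dt-J\sigma(\Phi)\,dW,\qquad\Phi_\tau=\zeta.$$

By the gradient bounds of [11, Lemma 4.1], $|D_\delta^{-1}(g^{-1}(z)-\gamma_t^{\tau,\zeta})|$ and $|D_\delta^{-1}(z-\Phi_t)|$ are comparable up to a random constant.

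Localize as above, including the Lipschitz constant of $\sigma$ in $\Lambda$. The field $D_\delta^{-1}(\Phi_t-\theta_t^{\tau,\zeta})$ is then regular, by the usual stability estimates for Lipschitz SDEs. By (3.2) and Burkholder's inequality, it is $O(\rho^{\gamma/2})$ in every $L^p_\omega$. Since $\nu>0$, Lemma 3.1 shows that it is a.s. bounded uniformly in $\pi$. Hence Theorem 2.5 iv) gives the estimates of [11].

*Proof of Example 1.1.* The variable $\Xi=\sup_{z,\zeta}\Gamma(1,z;0,\zeta)$ is a measurable function of the i.i.d. sequence $(W^k)_{k\in\mathbb Z}$. The translation with $\zeta=(1,0,\dots,0)$ shifts the index $k$ and leaves $\Xi$ unchanged. By ergodicity, $\Xi$ is a.s. constant. Suppose that it is finite.

For $N>0$ and $\varphi\in C_c^\infty$, put

$$U_t=E\big[e^{NW^0_t-N^2t/2}\,S_{t,0}\varphi\big].$$

Then $|U_1(0)|\le\Xi\|\varphi\|_{L^1}$. By Itô's formula, $\mathbf YU=\partial_{vv}U+N\chi(v)\partial_vU$. Uniqueness in Proposition 4.1 gives $U_1(0)=E\varphi(X_1)$, where

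$$dX=\big(-BX+NJ\chi(V)\big)dt+\sqrt2\,J\,d\widetilde W,\qquad X_0=0.$$

Here $V$ is the first component of $X$, and $\widetilde W$ is a Wiener process.

Until it leaves a fixed neighbourhood of $0$, the process $V$ equals $\sqrt2\int_0^te^{-N(t-s)}d\widetilde W_s$. This tends to zero uniformly on $[0,1]$ as $N\to\infty$. Hence $X_1\to0$ in probability, and $|\varphi(0)|\le\Xi\|\varphi\|_{L^1}$ for every $\varphi\in C_c^\infty$. This is impossible, so $\Xi=\infty$. ∎
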